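\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[width=15cm,height=8.5in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hhh}{\mathscr{H}}
\newcommand{\F}{\mathscr{F}_{\rm b}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\hi}{H_{\rm I}}
\newcommand{\hren}{H_{\rm ren}}

\title{Ultraviolet Renormalization of the Nelson Hamiltonian through
Comparison of Neighbouring Cutoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof that the $N$-particle Nelson Hamiltonian, with its divergent self-energy
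subtracted, has a self-adjoint limit when the ultraviolet cutoff is removed. One commutator gives a
lower bound that diverges logarithmically. A second shows that the Hamiltonians at neighbouring
cutoffs are intertwined up to an error that decays like a power. For short times the power beats the
logarithm, so the semigroups converge in norm. We use no unitary dressing, no path integrals and no
limiting quadratic form.
\end{abstract}

\section{Introduction}

The Nelson model couples $N$ non-relativistic particles linearly to a scalar Bose field. Its state
space is $\hhh=L^2(\RR^{3N};\F)$, where $\F$ is the symmetric Fock space over $L^2(\RR^3)$. With
$p_j=-i\nabla_{x_j}$ and $\omega(k)=|k|$, the free Hamiltonian is
$$
H_0=\frac12\sum_{j=1}^N p_j^2+\hf,\qquad \hf=\int\omega(k)a^*(k)a(k)\,dk .
$$
To this one adds an external potential $V$ and the interaction
\begin{equation}\label{hint}
\hi^\eps=g\sum_{j=1}^N\int_{|k|\ge\Lambda}\frac{\e^{-\eps|k|^2/2}}{\sqrt{2\omega(k)}}
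\left(\e^{ik\cdot x_j}a(k)+\e^{-ik\cdot x_j}a^*(k)\right)dk .
\end{equation}
Here $g$ is the coupling constant, $\Lambda$ is an infrared cutoff, and $\eps>0$ suppresses momenta
above $\eps^{-1/2}$. At $\eps=0$ the form factor is not square integrable, and
$H_\eps=H_0+V+\hi^\eps$ loses its meaning as an operator. The main theorem of Gubinelli, Hiroshima
and L\H{o}rinczi \cite[Theorem 2.2]{GHL14}, a version of Nelson's theorem \cite{Nel64}, states that
$\e^{-t(H_\eps-E_\eps)}$ converges strongly to $\e^{-t\hren}$ as $\eps\downarrow0$, where $\hren$ is
self-adjoint and $E_\eps\to-\infty$ is an explicit constant.

We obtain the following.
\begin{itemize}
\item[(1)] A proof of this theorem from the commutation relations and the standard bound on a single
creation or annihilation operator. It covers all $g$ and $N$, allows $\Lambda=0$, and gives
convergence in operator norm (Theorem \ref{main}).
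\item[(2)] As consequences, a lower bound uniform in $\eps$ and the rate of convergence
$\eps^{1/4}|\log\eps|$ (Corollary \ref{rate}).
\end{itemize}
We comment on each point in turn.

\medskip\noindent
(1) We know of three earlier methods. Nelson \cite{Nel64} conjugates $H_\eps$ by the Gross transform
\cite{Gro62}. The simplest account known to us that includes massless bosons is that of Griesemer and
W\"unsch \cite{GW18}, written for $N=1$. This route needs transformation formulae and domain
properties of $x$-dependent Weyl operators, a special estimate on the product of two annihilation
operators, a representation and convergence theorem for quadratic forms, and convergence of the
transforms themselves. The probabilistic proofs \cite{GHL14,MM18} need a Feynman-Kac formula, It\^o
calculus and exponential moments of the renormalized action. The method of interior-boundary
conditions \cite{LS19,Sch19}, for which \cite{Pos23} gives an abstract framework, needs estimates on
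singular integral operators in every boson sector.

In each of these methods the main work is a stability estimate that survives the removal of the
cutoff. Our observation is that this work can be skipped. A crude bound suffices:
$$
H_\eps-E_\eps\ge \tfrac12H_0-c|\log\eps|.
$$
It costs a factor $\eps^{-ct}$ in the semigroup. On the other hand, passing from $\eps$ to $\eps/2$
changes the interaction essentially only at $|k|\sim\eps^{-1/2}$. This change can be undone, up to an
error of order $\eps^{1/4}$, by an operator $1-S$ with $S$ small and linear in the field. As only one
momentum scale is involved, the Schwarz inequality is enough for the quadratic error terms. Duhamel's
formula then shows that the two semigroups differ by $O(\eps^{1/4-ct})$. For small $t$ this is summable
along $\eps=2^{-n}$, and one time determines a self-adjoint semigroup.

The ingredients have precedents. The operator $1-S$ is the first order term of the transform of
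\cite{Gro62,Nel64}, restricted to one scale, and the cancellation that identifies $E_\eps$ is
Nelson's. The crude bound comes from the commutator argument of Lieb and Yamazaki for the polaron
\cite{LY58}. Playing a logarithmically divergent lower bound against a power rate of convergence goes
back to Nelson's work on the $\phi^4_2$ model \cite{Nel66}. Debussche and Weber \cite{DW18} use this
principle in a dyadic Cauchy argument for the Schr\"odinger equation with white noise potential.
Bachmann, Deckert and Pizzo \cite{BDP12} raise the cutoff of the Nelson model one shell at a time, in
order to construct ground states of the Gross transformed fibre Hamiltonians at small coupling. Our
contribution is to combine these ideas into a construction of $\hren$, a combination we have not seen
elsewhere.

\medskip\noindent
(2) Norm convergence and the case $\Lambda=0$ are known \cite{Amm00,GW18,MM18}, and so is the uniform
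lower bound. In \cite{GHL14} that bound is a step in the proof of convergence, whereas here it follows
from it. Our argument does not describe the domain of $\hren$ or its path measure, and we do not treat
the weak coupling limit also studied in \cite{GHL14}.

\bigskip\noindent
Section 2 contains the theorem and its proof, and Section 3 the consequences listed in (2). The
Appendix verifies the standard Fock space facts that we use. Beyond these we rely only on the spectral
theorem and the Kato-Rellich theorem.

\section{Energy renormalization by comparison of cutoffs}

\subsection{Regularized Hamiltonians}

\begin{assumption}
The potential $V:\RR^{3N}\to\RR$ is bounded and measurable, $g\in\RR$, $N\ge1$ and $\Lambda\ge0$.
\end{assumption}

This includes the setting of \cite{GHL14}, where $V$ is also continuous and $\Lambda>0$. Put
$$
v_\eps(k)=g\,\frac{\e^{-\eps|k|^2/2}}{\sqrt{2\omega(k)}}\,\one_{\{|k|\ge\Lambda\}},\qquad
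\beta(k)=\frac1{\omega(k)+|k|^2/2}.
$$
The renormalization term, the same as in \cite{GHL14}, is
\begin{equation}\label{E}
E_\eps=-N\int\beta(k)v_\eps(k)^2\,dk=-2\pi g^2N\int_\Lambda^\infty\frac{\e^{-\eps r^2}}{1+r/2}\,dr .
\end{equation}

\begin{theorem}\label{main}
There is a self-adjoint operator $\hren$ on $\hhh$, bounded from below, such that
$$
\lim_{\eps\downarrow0}\big\|\e^{-t(H_\eps-E_\eps)}-\e^{-t\hren}\big\|=0\qquad\text{for all }t\ge0 .
$$
\end{theorem}

From now on $0<\eps\le1/2$, and we write
$$
K_\eps=H_\eps-E_\eps,\qquad \|\Psi\|_+=\|(H_0+1)^{1/2}\Psi\| .
$$
Note that $\|p_j\Psi\|\le\sqrt2\|\Psi\|_+$. The letter $C$ denotes constants that depend only on $g$,
$N$ and $\|V\|_\infty$.

All form factors $f,f'$ below are real, with $|k|^mf,|k|^mf'\in L^2(\RR^3)$ for every $m\ge-1/2$.
Define
$$
A_j(f)=\int f(k)\e^{ik\cdot x_j}a(k)\,dk,\qquad A_j^*(f)=\int f(k)\e^{-ik\cdot x_j}a^*(k)\,dk,
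$$
componentwise if $f$ is vector valued. With $A=\sum_jA_j$ and $A^*=\sum_jA_j^*$ we have
$\hi^\eps=A(v_\eps)+A^*(v_\eps)$. We use the standard bounds
\begin{equation}\label{basic}
\|A_j(f)\Psi\|\le\|f/\sqrt\omega\|\,\|\Psi\|_+,\qquad
\|A_j^*(f)\Psi\|\le\|f/\sqrt\omega\|\,\|\Psi\|_++\|f\|\,\|\Psi\| .
\end{equation}
They show that $\hi^\eps$ is infinitesimally $H_0$-bounded, so $K_\eps$ is self-adjoint on $D(H_0)$
and bounded from below. We also use the commutation relations
\begin{gather}
[A_i(f),A_j(f')]=0,\qquad [A_i(f),A_j^*(f')]=\int f(k)f'(k)\e^{ik\cdot(x_i-x_j)}dk,\label{ccr}\\
[p_j,A_j(f)]=A_j(kf),\qquad [H_0,A_j^*(f)]=A_j^*(f/\beta)-A_j^*(kf)\cdot p_j,\label{comm}
\end{gather}
and their adjoints. They hold on a core $\D$ of $H_0$ that is invariant under all the operators
involved (see Appendix \ref{app}).

\subsection{A logarithmic bound}

\begin{lemma}\label{log}
There is a constant $c\ge1$, depending only on $g$, $N$ and $\|V\|_\infty$, such that
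\begin{equation}\label{form}
\big|(\Psi,K_\eps\Psi)-\|\Psi\|_+^2\big|\le\tfrac12\|\Psi\|_+^2+c|\log\eps|\,\|\Psi\|^2,
\qquad\Psi\in D(H_0),
\end{equation}
and
\begin{equation}\label{smooth}
\|\e^{-sK_\eps}\Psi\|_+\le s^{-1/2}\eps^{-cs}\|\Psi\|,\qquad s>0,\ \Psi\in\hhh .
\end{equation}
\end{lemma}

\begin{proof}
We follow \cite{LY58}. For $R\ge1$ write $v_\eps=f_0+k\cdot f$, where
$f_0=\one_{\{|k|\le R\}}v_\eps$ and $f=\one_{\{|k|>R\}}v_\eps k/|k|^2$. By \eqref{comm}, for
$\Psi\in\D$,
$$
(\Psi,A_j(v_\eps)\Psi)=(\Psi,A_j(f_0)\Psi)+(p_j\Psi,A_j(f)\Psi)-(A_j^*(f)\Psi,p_j\Psi).
$$
In polar coordinates,
$$
\|f_0/\sqrt\omega\|^2\le CR,\qquad \|f/\sqrt\omega\|^2\le\frac CR,\qquad
\|f\|^2\le C\int_1^\infty\e^{-\eps r^2}\frac{dr}r\le C|\log\eps| .
$$
Thus \eqref{basic} gives
$$
|(\Psi,\hi^\eps\Psi)|\le CR^{-1/2}\|\Psi\|_+^2+C\big(R^{1/2}+|\log\eps|^{1/2}\big)\|\Psi\|_+\|\Psi\|,
$$
which extends to $D(H_0)$. Fix $R$ with $CR^{-1/2}\le1/4$ and apply $xy\le x^2/4+y^2$ to the last
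term. Since $1+\|V\|_\infty+|E_\eps|\le C|\log\eps|$ by \eqref{E}, we obtain \eqref{form}.

By \eqref{form}, $M=K_\eps+c|\log\eps|$ satisfies $2M\ge H_0+1$. Hence
$$
\|\e^{-sM}\Psi\|_+^2\le(\Psi,2M\e^{-2sM}\Psi)\le s^{-1}\|\Psi\|^2,
$$
which is \eqref{smooth}.
\end{proof}

\subsection{Neighbouring cutoffs}

Let $\eps/2\le\delta\le\eps$ and put
$$
w=v_\delta-v_\eps,\qquad u=\beta w,\qquad S=A^*(u)-A(u).
$$
The operator $S$ is skew-symmetric on $D(H_0)$. The form of $K_\delta(1-S)-(1-S)K_\eps$ is therefore
$$
Q(\Phi,\Psi)=(K_\delta\Phi,(1-S)\Psi)-((1+S)\Phi,K_\eps\Psi),\qquad\Phi,\Psi\in D(H_0).
$$

\begin{lemma}\label{step}
For $\eps/2\le\delta\le\eps$ and $\Phi,\Psi\in D(H_0)$,
$$
\|S\Psi\|\le C\eps^{1/2}\|\Psi\|_+,\qquad |Q(\Phi,\Psi)|\le C\eps^{1/4}\|\Phi\|_+\|\Psi\|_+ .
$$
\end{lemma}

\begin{proof}
By continuity in the graph norm of $H_0$ we may take $\Phi,\Psi\in\D$. Since $S$ acts pointwise in
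$x$, the potential cancels in $Q$, so we may also take $V=0$.

We first compute $Q$. Put
$$
h=(v_\delta+v_\eps)u=\beta(v_\delta^2-v_\eps^2),\qquad U(y)=\int h(k)\e^{ik\cdot y}dk .
$$
Then \eqref{E} says that $E_\eps-E_\delta=NU(0)$. Using \eqref{comm} and \eqref{ccr}, we have on $\D$
\begin{align*}
K_\delta-K_\eps&=A(w)+A^*(w)+NU(0),\\
[H_0,S]&=A(w)+A^*(w)-\sum_j\big(A_j^*(ku)\cdot p_j+p_j\cdot A_j(ku)\big),\\
\hi^\delta S-S\hi^\eps&=[A(v_\delta),S]+[A^*(v_\eps),S]+SA(w)+A^*(w)S\\
&=NU(0)+\sum_{i\ne j}U(x_i-x_j)+SA(w)+A^*(w)S .
\end{align*}
To obtain $Q$, subtract from the first expression the other two and $(E_\eps-E_\delta)S$. Both
$A(w)+A^*(w)$ and the constant $NU(0)$ cancel. Hence $Q$ is the form of
\begin{equation}\label{Q}
\sum_j\big(A_j^*(ku)\cdot p_j+p_j\cdot A_j(ku)\big)-SA(w)-A^*(w)S-NU(0)S-\sum_{i\ne j}U(x_i-x_j).
\end{equation}

Next we estimate these terms. By the mean value theorem and $\beta\le2/|k|^2$,
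$$
|w(k)|\le C\eps|k|^{3/2}\e^{-\eps|k|^2/4},\qquad |u(k)|\le\frac{2|w(k)|}{|k|^2},\qquad
|h(k)|\le\frac{C\eps}{|k|}\,\e^{-\eps|k|^2/4}.
$$
Rescaling $k$ by $\eps^{-1/2}$ gives
$$
\big\||k|^{-m}w\big\|\le C\eps^{(m-1)/2}\quad(0\le m\le\tfrac52),\qquad |U(0)|\le C,\qquad
\int\frac{|h(k)|}{|k|}\,dk\le C\eps^{1/2}.
$$
Inserting the cases $m=\frac12,\frac32,2,\frac52$ into \eqref{basic}, we get
$$
\|A(w)\Psi\|\le C\eps^{-1/4}\|\Psi\|_+,\quad
\|A_j(ku)\Psi\|\le C\eps^{1/4}\|\Psi\|_+,\quad
\|S\Psi\|\le C\eps^{1/2}\|\Psi\|_+ .
$$
In each product of two operators in \eqref{Q}, move the left factor onto $\Phi$. The Schwarz
inequality then bounds all terms but the last by $C\eps^{1/4}\|\Phi\|_+\|\Psi\|_+$. For the last
term, $i\ne j$ implies $\e^{ik\cdot(x_i-x_j)}=|k|^{-2}[k\cdot p_i,\e^{ik\cdot(x_i-x_j)}]$, so
\begin{align*}
|(\Phi,U(x_i-x_j)\Psi)|
&\le\big(\|p_i\Phi\|\,\|\Psi\|+\|\Phi\|\,\|p_i\Psi\|\big)\int\frac{|h(k)|}{|k|}\,dk\\
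&\le C\eps^{1/2}\|\Phi\|_+\|\Psi\|_+ .\qedhere
\end{align*}
\end{proof}

\subsection{Renormalized Hamiltonian}

Set $\tau=1/(8c)$, with $c$ from Lemma \ref{log}.

\begin{lemma}\label{cauchy}
For $0<t\le\tau$ and $0<\delta\le\eps\le1/2$,
\begin{equation}\label{diff}
\|\e^{-tK_\eps}-\e^{-tK_\delta}\|\le Ct^{-1/2}\eps^{1/8}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\delta\ge\eps/2$. For unit vectors $\Phi,\Psi\in D(H_0)$ and $0\le s\le t$, put
$\Phi_s=\e^{-(t-s)K_\delta}\Phi$ and $\Psi_s=\e^{-sK_\eps}\Psi$. These curves are $C^1$ in $\hhh$ and
continuous in the graph norm of $H_0$, so $S\Phi_s$ and $S\Psi_s$ are continuous. Using the
skew-symmetry of $S$ in the difference quotient, we find
$\frac{d}{ds}(\Phi_s,(1-S)\Psi_s)=Q(\Phi_s,\Psi_s)$. Integration yields
\begin{equation}\label{duhamel}
\big(\Phi,(\e^{-tK_\eps}-\e^{-tK_\delta})\Psi\big)
=(\Phi,S\Psi_t)+(S\Phi_0,\Psi)+\int_0^tQ(\Phi_s,\Psi_s)\,ds .
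\end{equation}
By Lemma \ref{step} and \eqref{smooth}, the modulus of the right-hand side is at most
$$
C\delta^{-ct}\Big(\eps^{1/2}t^{-1/2}+\eps^{1/4}\int_0^t\frac{ds}{\sqrt{s(t-s)}}\Big)
\le Ct^{-1/2}\eps^{1/8},
$$
because the integral equals $\pi$, $t\le1$, and $\delta^{-ct}\le(2/\eps)^{1/8}$.

For general $\delta$, apply this to consecutive terms of the sequence $\max\{2^{-n}\eps,\delta\}$,
$n\ge0$, and use $\sum_n2^{-n/8}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{cauchy}, $\e^{-\tau K_\eps}$ converges in norm to a bounded operator $T\ge0$. For each
$t>0$ the function $\lambda^{t/\tau}$ is a uniform limit of polynomials on compact subsets of
$[0,\infty)$. Hence
\begin{equation}\label{limit}
\e^{-tK_\eps}=(\e^{-\tau K_\eps})^{t/\tau}\longrightarrow T^{t/\tau}\quad\text{in norm, for every }t>0.
\end{equation}

It remains to show that $T$ is injective. Let $\Psi\in D(H_0)$ be a unit vector and $0<t\le\tau$. Let
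$\delta\downarrow0$ in \eqref{diff}, and then use $\e^{-x}\ge1-x$ and \eqref{form}:
$$
(\Psi,T^{t/\tau}\Psi)\ge(\Psi,\e^{-tK_\eps}\Psi)-Ct^{-1/2}\eps^{1/8}
\ge1-Ct|\log\eps|\,\|\Psi\|_+^2-Ct^{-1/2}\eps^{1/8}.
$$
Choose $\eps=t^8$ and let $t\downarrow0$. The right-hand side tends to $1$. By the spectral theorem
the left-hand side tends to $\|P\Psi\|^2$, where $P$ is the orthogonal projection onto
$(\ker T)^\perp$. So the dense subspace $D(H_0)$ lies in $(\ker T)^\perp$, and $\ker T=\{0\}$.

Therefore $\hren=-\tau^{-1}\log T$ is a self-adjoint operator, bounded from below, with
$\e^{-t\hren}=T^{t/\tau}$. Now \eqref{limit} is the assertion for $t>0$, and the case $t=0$ is trivial.
\end{proof}

\section{Uniform lower bound and rate of convergence}

\begin{corollary}\label{rate}
There is $b\ge0$ such that $H_\eps-E_\eps\ge-b$ for all $0<\eps\le1/2$. For each $t>0$ there is $C_t$
such that, for the same $\eps$,
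$$
\big\|\e^{-t(H_\eps-E_\eps)}-\e^{-t\hren}\big\|\le C_t\,\eps^{1/4}|\log\eps| .
$$
\end{corollary}

\begin{proof}
Lemma \ref{cauchy} gives $\|\e^{-\tau K_\eps}\|\le\|\e^{-\tau K_{1/2}}\|+C$, which is the lower bound.
Combining it with \eqref{form}, we get for $0<s\le t$
$$
\|\e^{-sK_\eps}\Psi\|_+^2\le\e^{2sb}\big(s^{-1}+2c|\log\eps|\big)\|\Psi\|^2
\le C_t\,s^{-1}|\log\eps|\,\|\Psi\|^2 .
$$
The identity \eqref{duhamel} holds for every $t>0$. Estimating it with this bound in place of
\eqref{smooth} gives $\|\e^{-tK_\eps}-\e^{-tK_{\eps/2}}\|\le C_t\,\eps^{1/4}|\log\eps|$. Replace
$\eps$ by $2^{-n}\eps$ and sum over $n\ge0$.
\end{proof}

\appendix
\section{Creation and annihilation operators}\label{app}

For fixed $x$, the Schwarz inequality gives
$$
\|(A_j(f)\Psi)(x)\|\le\int|f(k)|\,\|a(k)\Psi(x)\|\,dk\le\|f/\sqrt\omega\|\,\|\hf^{1/2}\Psi(x)\| .
$$
The canonical commutation relations, which at fixed $x$ read \eqref{ccr}, imply
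$$
\|A_j^*(f)\Psi\|^2=\|A_j(f)\Psi\|^2+\|f\|^2\|\Psi\|^2 .
$$
These two facts prove \eqref{basic}.

After Fourier transformation in $x$, a vector $\Psi\in\hhh$ is a sequence of functions
$\Psi^{(n)}(p;k_1,\dots,k_n)$, symmetric in the $k_l$, and $H_0$ is multiplication by
$|p|^2/2+\sum_l|k_l|$. Let $\D$ consist of the vectors with finitely many non-zero components, each of
which remains square integrable after multiplication by any polynomial. Truncation in $n$ and in the
momenta shows that $\D$ is a core for $H_0$.

Write $e_jk\in\RR^{3N}$ for the vector with $k$ in the $j$-th place and zeros elsewhere. Then
\begin{align*}
(A_j(f)\Psi)^{(n)}(p;k_1,\dots,k_n)
&=\sqrt{n+1}\int f(k)\,\Psi^{(n+1)}(p-e_jk;k,k_1,\dots,k_n)\,dk,\\
(A_j^*(f)\Psi)^{(n)}(p;k_1,\dots,k_n)
&=\frac1{\sqrt n}\sum_{l=1}^nf(k_l)\,\Psi^{(n-1)}(p+e_jk_l;k_1,\dots,\widehat{k_l},\dots,k_n),
\end{align*}
where the hat marks an omitted variable. Since $|k|^mf\in L^2$ for all $m\ge0$, both operators
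preserve $\D$, as do $p_j$ and $H_0$. In this representation the relations \eqref{comm} are the
identities $p_j-(p_j-k)=k$ and
$$
\omega(k)+\tfrac12|p_j|^2-\tfrac12|p_j+k|^2=\beta(k)^{-1}-k\cdot(p_j+k).
$$

\end{document}
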